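# Asymptotically minimax predictive densities from a single prior, for arbitrary function classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study predictive density estimation under Kullback–Leibler loss for non-parametric models. The Bayes rules known to attain the exact asymptotics of minimax risk apply to special function classes, and their priors change with the numbers of past and future observations. We show that neither restriction is necessary. In any dominated model and for any countable family of classes, one proper prior has total risk within a logarithmic term of the minimax risk, simultaneously for all classes, sample sizes and horizons. We then consider i.i.d. models with well-behaved likelihood ratios, including bounded regression with random design. For classes of polynomial entropy, one prior attains the exact minimax constant uniformly in the horizon, down to a single future observation. Its posterior mean also attains the exact minimax constant under squared error.

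## 1. Introduction

Suppose that we observe
$$Y(t_i)=f(t_i)+\varepsilon_i,\qquad i=1,\dots,n, \tag{1.1}$$
where $f$ is unknown and the errors are independent standard Gaussian variables. We wish to assign a density $\hat p(\tilde y\mid y)$ to a vector $\tilde Y$ of $m$ further observations, taken at locations $u_1,\dots,u_m$. The risk of $\hat p$ and the minimax risk over a class $F$ are
$$R_{n,m}(f,\hat p)=\frac1m E_f\log\frac{p(\tilde Y\mid f)}{\hat p(\tilde Y\mid Y)},\qquad R_{n,m}(F)=\inf_{\hat p}\sup_{f\in F}R_{n,m}(f,\hat p).$$

Xu and Liang [21] obtained a predictive version of Pinsker's theorem [19]. For ellipsoids, equally spaced designs and $m$ of the order of $n$, they showed that a Bayes predictive density under a Gaussian prior attains $R_{n,m}(F)$ to first order. Their prior depends on the ellipsoid, on $n$ and on $m$. Yano and Komaki [24] extended the result to infinite sequences and obtained adaptation over Sobolev ellipsoids, using Stein priors on blocks chosen according to the noise level. Exact results are also available for sparse sequences [17]. For a fixed pair $(n,m)$ and a finite sample space, Komaki [13] obtained minimax rules from priors that maximize conditional mutual information.

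A prior that must be replaced whenever an observation arrives or the horizon changes does not describe Bayesian learning, since the resulting predictions are not related by conditioning. Parametric models do not force this on us. In location families the uniform prior is minimax for every $n$ and $m$ [16], and in smooth families Jeffreys' prior is asymptotically least favorable [4].

Less is known for non-parametric models. Suitable priors give optimal *rates* [8, 9, 25], but the general arguments lose constant factors. For cumulative loss, that is, $n=0$, Ryabko [20] showed on finite alphabets that a single discrete mixture is optimal up to a logarithmic term for an arbitrary model. For $n>0$, the general constructions average predictive densities over sample sizes [22, 23] or switch between them [6], and these are not Bayes rules for a fixed prior.

This paper asks whether one prior can attain the minimax risk, constant included, for all sample sizes, all horizons and all classes of interest. We give two affirmative answers.

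First, take arbitrary designs and arbitrary classes $F_1,F_2,\dots$ in (1.1). There is a proper prior $\Pi$ whose Bayes predictive density satisfies
$$\sup_{f\in F_k}R_{n,m}(f,\hat p_\Pi)\le R_{n,m}(F_k)+\frac{2+2\log\{(k+1)(n+1)(m+1)\}}{m} \tag{1.2}$$
for all $k,n,m\ge1$. No convexity, symmetry, compactness or entropy condition is imposed, and the bound holds in every dominated model. In the regime $m\ge n$ of [21], the remainder is negligible whenever $R_{n,m}(F_k)$ is of larger order than $(\log m)/m$.

Second, we treat short horizons, for which the remainder in (1.2) is too large. Let the design be i.i.d. Let $F$ range over a countable family of classes with a common uniform bound, each having $L^2$ entropy $\varepsilon^{-b+o(1)}$ for some $b=b(F)>0$. Then one prior satisfies
$$\frac{\sup_{f\in F}R_{n,m}(f,\hat p_\Pi)}{R_{n,m}(F)}\le 1+(n+m)^{-b/(4+2b)+o(1)} \tag{1.3}$$
for every $F$, uniformly in $n\ge0$ and $m\ge1$ as $n+m\to\infty$. The same bound holds for its posterior mean under $L^2$ loss. Families with continuous smoothness parameters are also covered.

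Adaptation alone is easy, since one may average minimax predictive densities. The content of (1.2) and (1.3) is that the rule is Bayes under one prior, and averaging minimax *priors* does not achieve this. The theorems apply whether or not the minimax constant is known. They do not evaluate it, and we make no claim about computational efficiency.

Some of our devices have precedents. Nelson [18] computed least favorable priors for a single problem by repeatedly adding mass where the risk is largest. Levin [15] used a fixed point to obtain one measure that meets infinitely many requirements. Jiang and Zhang [12] bounded the regret of a misspecified prior through marginal densities in univariate Gaussian mixtures.

Section 2 sets up prediction problems that share a parameter and explains why mixing fails. Section 3 constructs the prior in (1.2), and Section 4 proves (1.3) for general i.i.d. models. Examples follow in Section 5.

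## 2. Prediction problems with a common parameter

Let $\Theta$ be a set. A *prediction problem* consists of a class $F\subset\Theta$ and, for every $\theta\in\Theta$, a density $p_\theta(x,y)$ of a past $X$ and a future $Y$. Densities are taken with respect to a product of $\sigma$-finite Borel measures on Euclidean spaces, and $X$ may be empty. We write $p_\theta(x)$ for the marginal density of $X$. The total risk and its minimax value are
$$K(\theta,\hat p)=E_\theta\log\frac{p_\theta(Y\mid X)}{\hat p(Y\mid X)},\qquad K(F)=\inf_{\hat p}\sup_{\theta\in F}K(\theta,\hat p).$$
In model (1.1), $\theta=f$ and $K=mR_{n,m}$.

All our priors are discrete. For a finite discrete measure $\nu$ of total mass $|\nu|$, put
$$p_\nu=\sum_\theta\nu(\theta)p_\theta,\qquad \hat p_\nu(y\mid x)=\frac{p_\nu(x,y)}{p_\nu(x)},$$
with an arbitrary density used where the denominator vanishes. Rescaling $\nu$ does not change $\hat p_\nu$. We abbreviate $K(\theta,\hat p_\nu)$ to $K(\theta,\nu)$. If $\nu(\theta)>0$, then
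$$K(\theta,\nu)=D(\theta,\nu)-D'(\theta,\nu), \tag{2.1}$$
where
$$D(\theta,\nu)=E_\theta\log\frac{p_\theta(X,Y)}{p_\nu(X,Y)},\qquad D'(\theta,\nu)=E_\theta\log\frac{p_\theta(X)}{p_\nu(X)}.$$
Both terms are finite, since they lie between $-\log|\nu|$ and $-\log\nu(\theta)$.

For a finitely supported prior $\pi$, let $B(\pi)=\int K(\theta,\pi)\,d\pi$. The rule $\hat p_\pi$ minimizes the $\pi$-average risk [1]. Hence $B(\pi)\le K(F)$ when $\pi$ is supported on $F$. The next lemma bounds the average cost of using another prior.

**Lemma 2.1.** *Let $\Pi$ be a prior with $\Pi\ge w\pi$, where $w>0$. Then*
$$\int K(\theta,\Pi)\,d\pi=B(\pi)+\Delta(\pi,\Pi),\qquad \Delta(\pi,\Pi)\le\log(1/w),$$
*where*
$$\Delta(\pi,\Pi)=\int p_\pi(x,y)\log\frac{p_\pi(x,y)}{p_\Pi(x,y)}-\int p_\pi(x)\log\frac{p_\pi(x)}{p_\Pi(x)}.$$

*Proof.* The identity follows from (2.1). The first integral is at most $\log(1/w)$, and the second is non-negative. ∎

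*Remark.* With no past data, $\Pi\ge w\pi$ gives the pointwise bound $K(\theta,\Pi)\le K(\theta,\pi)+\log(1/w)$, so minimax priors can simply be mixed. With past data this is false, because adding mass also decreases $D'$.

For example, let $\theta=(a,b)\in\{0,1\}^2$, $X=a$ and $Y=b$. Under $\pi_1$, let $a$ and $b$ be independent, with $P(a=1)=\epsilon$ and $b$ uniform. This prior is least favorable for $\{0,1\}^2$, and its Bayes rule is minimax, with risk $\log2$. The point mass $\pi_2$ at $(1,1)$ has the same properties for the class $\{(1,1)\}$. Yet the Bayes rule of $(\pi_1+\pi_2)/2$ has risk greater than $\log(2/\epsilon)$ at $(1,0)$.

## 3. Simultaneous minimax risk

In this section we start from an arbitrary prior and correct it wherever its risk is too large. A correction made for one problem may damage the others. We show that the total mass of all corrections nevertheless remains bounded.

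Let $\nu_0$ be a probability measure that charges every point of a countable set $\Theta_0\subset\Theta$. To *reinforce* $\theta\in\Theta_0$ means to add the mass $\nu_0(\theta)$ at $\theta$.

**Lemma 3.1.** *Reinforce $\theta_1,\dots,\theta_T$ in turn, so that $\nu_t=\nu_{t-1}+\eta_t\delta_{\theta_t}$ with $\eta_t=\nu_0(\theta_t)$. For a non-empty set $J\subset\{1,\dots,T\}$, let*
$$\tau=\sum_{t\in J}\eta_t,\qquad \pi=\frac1\tau\sum_{t\in J}\eta_t\delta_{\theta_t}.$$
*Then, in every prediction problem,*
$$\frac1\tau\sum_{t\in J}\eta_tK(\theta_t,\nu_{t-1})\le B(\pi)+\log\frac{e|\nu_T|}{\tau}.$$

*Proof.* Fix $z=(x,y)$. For $t\in J$, put $a_t=\eta_tp_{\theta_t}(z)$ and $s_t=\sum_{r\in J,\,r\le t}a_r$. Let $s=\tau p_\pi(z)$ be the last of these sums.

The initial measure contributes at least $a_t$ to $p_{\nu_{t-1}}(z)$, and the earlier steps in $J$ contribute $s_t-a_t$. Thus $p_{\nu_{t-1}}(z)\ge s_t$. Since the logarithm is increasing,
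$$\sum_{t\in J}a_t\log p_{\nu_{t-1}}(z)\ge\sum_{t\in J}a_t\log s_t\ge\int_0^s\log u\,du=s\log(s/e).$$
Equivalently,
$$\sum_{t\in J}a_t\log\frac{p_\pi(z)}{p_{\nu_{t-1}}(z)}\le\tau p_\pi(z)\log\frac e\tau .$$
Integration over $z$ gives
$$\sum_{t\in J}\eta_t\{D(\theta_t,\nu_{t-1})-D(\theta_t,\pi)\}\le\tau\log(e/\tau). \tag{3.1}$$

For the past alone we use $\nu_{t-1}\le\nu_T$ and Jensen's inequality:
$$\sum_{t\in J}\eta_t\{D'(\theta_t,\pi)-D'(\theta_t,\nu_{t-1})\}\le\tau\int p_\pi(x)\log\frac{p_{\nu_T}(x)}{p_\pi(x)}\le\tau\log|\nu_T|. \tag{3.2}$$
Add (3.1) and (3.2), and apply (2.1). ∎

**Theorem 3.2.** *Consider countably many prediction problems with a common parameter set. Denote their classes by $F_j$, their risks by $K_j$ and their Bayes risks by $B_j$. Let $w_j>0$ satisfy $\sum_jw_j\le1$. Let $c_j$ be an upper bound for $B_j(\pi)$ over all finitely supported priors on $F_j$; one may take the minimax risk $c_j=K_j(F_j)$. Then there is a discrete prior $\Pi$ on $\bigcup_jF_j$ such that*
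$$\sup_{\theta\in F_j}K_j(\theta,\Pi)\le c_j+\log\frac{2e}{w_j}\qquad\text{for every }j. \tag{3.3}$$

*Proof.* Since $L^1$ is separable, each $F_j$ has a countable subset whose densities in problem $j$ are $L^1$-dense among those of $F_j$. Let $\Theta_0$ be the union of these subsets, and choose any $\nu_0$ that charges all its points.

Run through the pairs $(j,\theta)$ with $\theta\in F_j\cap\Theta_0$, visiting each pair infinitely often. At a visit to $(j,\theta)$, reinforce $\theta$ if the current measure $\nu$ satisfies
$$K_j(\theta,\nu)>c_j+\log(2e/w_j). \tag{3.4}$$

Consider the first $T$ reinforcements, and let $\tau_j$ be the mass added on behalf of problem $j$. If $\tau_j>0$, apply Lemma 3.1 to the corresponding steps. The resulting $\pi$ is finitely supported on $F_j$, so (3.4) gives
$$c_j+\log\frac{2e}{w_j}<c_j+\log\frac{e|\nu_T|}{\tau_j}.$$
Hence $\tau_j<w_j|\nu_T|/2$. Summing over $j$ yields $|\nu_T|-1<|\nu_T|/2$, that is,
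$$|\nu_T|<2\qquad\text{for all }T.$$

The measures therefore increase to a finite measure $\nu_\infty$, and each point is reinforced only finitely often. For a given pair $(j,\theta)$, inequality (3.4) fails at all sufficiently late visits. Both terms in (2.1) converge, by monotone convergence. So $\Pi=\nu_\infty/|\nu_\infty|$ satisfies the bound in (3.3) on $F_j\cap\Theta_0$.

Finally, $K_j(\theta,\Pi)$ is the divergence between $p_\theta(x,y)$ and $p_\theta(x)\hat p_\Pi(y\mid x)$. Both arguments depend $L^1$-continuously on $p_\theta$, and divergence is jointly lower semicontinuous. The bound thus extends to all of $F_j$. ∎

*Remark.* The construction gives $\Pi\ge\nu_0/2$, so half of the initial prior is retained. If $\Theta_0$ is finite and $\nu_0$ is uniform, fewer than $|\Theta_0|$ reinforcements are made.

The terms $\log(1/w_j)$ cannot be improved in general. Suppose that there is no past, and that the classes are single distributions with disjoint supports $A_j$ in a common sample space. All minimax risks are then zero. Any predictive distribution $Q$ has risks $K_j\ge-\log Q(A_j)$, so that $\sum_je^{-K_j}\le1$.

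We now return to regression. The second part of the corollary allows an unknown real-valued radius, with no continuity assumption.

**Corollary 3.3.** *In model (1.1), fix any past and future designs for each pair $n,m\ge1$.*

(i) *For any classes $F_1,F_2,\dots$, there is a prior for which (1.2) holds.*

(ii) *Let $\mathcal F_1,\mathcal F_2,\dots$ be collections of classes, each totally ordered by inclusion. There is a prior such that, for all $k,n,m$ and all $F\in\mathcal F_k$,*
$$\sup_{f\in F}R_{n,m}(f,\hat p_\Pi)\le R_{n,m}(F)+\frac{3+2\log\{(k+1)(n+1)(m+1)(mR_{n,m}(F)+2)\}}{m}.$$

*Proof.* For (i), give the problem $(k,n,m)$ the weight $w_{k,n,m}=\{k(k+1)n(n+1)m(m+1)\}^{-1}$.

For (ii) and $i\ge1$, let $G_{k,n,m,i}$ be the union of those $F\in\mathcal F_k$ for which $mR_{n,m}(F)\le i$. A finite subset of this union lies in one such $F$, so we may take $c_j=i$. Use the weights $w_{k,n,m}/\{i(i+1)\}$. For a given $F$ of finite minimax risk, apply (3.3) with $i=\lfloor mR_{n,m}(F)\rfloor+1$. ∎

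## 4. Asymptotic minimax risk at every horizon

Theorem 3.2 controls the total excess risk over a horizon. It leaves open the possibility that this excess is incurred at a single observation, and so it says little when $m=1$. We now rule this out.

Let $Z_1,Z_2,\dots$ be i.i.d. with a positive density $p_\theta$, $\theta\in\Theta$. The past is $(Z_1,\dots,Z_n)$ and the future is $(Z_{n+1},\dots,Z_N)$, where $N=n+m$. As before, $R_{n,m}=K/m$. Distances on $\Theta$ are Hellinger distances,
$$h^2(p,q)=\int(\sqrt p-\sqrt q)^2,$$
and $\mathcal N(F,\varepsilon)$ is the least number of $\varepsilon$-balls centered in $F$ that cover $F$. We make two assumptions on the model.

**(A1)** There is a measurable function $\Lambda$ such that $p_\theta\le\Lambda p_{\theta'}$ for all $\theta,\theta'$, and $\sup_\theta E_\theta\Lambda^s(Z_1)<\infty$ for every $s>0$.

**(A2)** A map $\psi$ from countable mixtures of the $p_\theta$ into a separable Hilbert space commutes with mixing and satisfies $\|\psi(p)-\psi(q)\|\le C_\psi h(p,q)$.

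The second assumption only specifies a target for estimation, and one may take $\psi=0$. Let $Q_n(\theta,\Pi)$ be the mean squared error of the posterior mean of $\psi(p_\theta)$, based on $n$ observations. Let $Q_n(F)$ be the minimax mean squared error over all estimators.

By (A1), there are numbers $u_N\ge1$ with $u_N=N^{o(1)}$ and
$$\sup_\theta E_\theta\,\Lambda^21\{\Lambda>u_N\}\le 1/N.$$
Splitting the integral according to whether $\Lambda\le u_N$ gives, for any two densities $c,p$ in the model,
$$\int (c/p-1)^2p\le4u_Nh^2(c,p)+1/N. \tag{4.1}$$

Let $\Delta_t(\pi,\Pi)$ be the regret in Lemma 2.1 for predicting $Z_{t+1}$ from $Z_1,\dots,Z_t$. By the chain rule, the regret for the horizon $m$ is $\sum_{t=n}^{N-1}\Delta_t$. The next lemma is the main tool of this section.

**Lemma 4.1.** *Assume (A1). Let $N\ge2$, $\Pi\ge w\pi$ and $\rho\ge N^{-1/2}$. Suppose that an estimator $c$, based on $Z_1,\dots,Z_{\lceil N/4\rceil}$ and taking finitely many values in the model, satisfies*
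$$\int P_\theta\{h(c,p_\theta)>\rho\}\,d\Pi(\theta)\le w/N. \tag{4.2}$$
*Then, for an absolute constant $C$ and every $t$ with $N/2\le t<N$,*
$$\Delta_t(\pi,\Pi)\le C\{1+\log(1/w)\}\,u_N\,\frac{\rho}{\sqrt N}.$$

*Proof.* See the Appendix. ∎

If $\rho^2$ is a non-parametric minimax rate, then $\rho/\sqrt N$ is of smaller order than $\rho^2$. Thus a pilot estimator with roughly the right rate makes the regret negligible at the level of constants. We also need a continuity property.

**Lemma 4.2.** *Assume (A1) and (A2), and let $n+m=N\ge2$. The risks $K(\theta,\Pi)$ and $Q_{N-1}(\theta,\Pi)$ are continuous in $\Pi$ for total variation. They are Lipschitz in $\theta$, with a constant $O(N^{3/2})$ that does not depend on $\Pi$ or $n$.*

*Proof.* See the Appendix. ∎

The classes are grouped into collections $\mathcal F_1,\mathcal F_2,\dots$. We assume that there are constants $A_k\ge1$ and $b_k>0$ such that, for $0<\varepsilon\le1$:

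**(A3)** Every $F\in\mathcal F_k$ satisfies $\log\mathcal N(F,\varepsilon)\le A_k\varepsilon^{-b_k}$.

**(A4)** There are at most $(2/\varepsilon)^{A_k}$ members of $\mathcal F_k$ such that every member is within Hausdorff distance $\varepsilon$ of one of them.

Condition (A4) is automatic if $\mathcal F_k$ consists of one class. Put $\gamma_k=b_k/(2+b_k)$. The minimax rate associated with (A3) is $N^{\gamma_k-1}$.

**Theorem 4.3.** *Under (A1)–(A4), there is a discrete prior $\Pi$, supported on the union of the classes, with the following property. For every $k$ and $\eta>0$, all sufficiently large $N$ and all $F\in\mathcal F_k$,*
$$\sup_{\theta\in F}R_{n,m}(\theta,\hat p_\Pi)\le R_{n,m}(F)+N^{\gamma_k/2-1+\eta}$$
*whenever $n\ge0$, $m\ge1$ and $n+m=N$. Moreover,*
$$\sup_{\theta\in F}Q_{N-1}(\theta,\Pi)\le Q_{N-1}(F)+N^{\gamma_k/2-1+\eta}.$$

The proof uses two classical results.

- *The Fan–Glicksberg theorem* [7, 10]. A correspondence from a non-empty compact convex subset of a locally convex Hausdorff space to itself has a fixed point, provided that it has a closed graph and non-empty convex values.
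- *The Le Cam–Birgé bound* [2, 14]. There is an absolute constant $C_0\ge1$ with the following property. If a set $U$ of densities is covered by at most $e^{n\varepsilon^2}$ Hellinger balls of radius $\varepsilon$, then some estimator $c$, based on $n$ observations and taking values among the centers, satisfies $P_p\{h(c,p)>C_0\varepsilon\}\le e^{-n\varepsilon^2}$ for all $p\in U$.

*Proof of Theorem 4.3.* **Step 1: problems and weights.** For $k\ge1$ and $N\ge2$, apply (A4) with $\varepsilon=N^{-3}$. This selects at most $N^{4A_k}$ classes. In each of them, choose an $N^{-3}$-net $S$ with
$$\log|S|\le\kappa_{k,N}:=A_kN^{3b_k}.$$
Attach $N+1$ problems to this net: the $N$ prediction problems with $n+m=N$, and the estimation of $\psi$ from $N-1$ observations.

Enumerate all the problems by $j$. Write $S_j$ for the net of problem $j$, and $r_j(\theta,\Pi)$ for its risk, which is either $K$ or $Q_{N-1}$. If problem $j$ has indices $(k,N)$, put
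$$g_j=2k+16A_k\log N+(\log\kappa_{k,N})^{1+\gamma_k}. \tag{4.3}$$
Then
$$\sum_je^{-g_j/2}\le\sum_{k\ge1}e^{-k}\sum_{N\ge2}2N^{-3}<1. \tag{4.4}$$
Define $w_j=e^{-g_j}/\sum_ie^{-g_i}$. By (4.4), $\log(1/w_j)\le g_j$.

**Step 2: the prior.** Let $\mathcal P$ be the product of the probability simplices on the finite sets $S_j$. It is compact and convex in the product topology. For $\sigma=(\pi_j)\in\mathcal P$, put $\Pi_\sigma=\sum_jw_j\pi_j$. The map $\sigma\mapsto\Pi_\sigma$ is continuous for total variation.

Associate with $\sigma$ the set of all $(\pi_j')\in\mathcal P$ such that each $\pi'_j$ is supported on the maximizers of $r_j(\cdot,\Pi_\sigma)$ in $S_j$. This correspondence has non-empty convex values, and its graph is closed by Lemma 4.2. A fixed point yields a prior satisfying
$$\Pi=\sum_jw_j\pi_j,\qquad \max_{\theta\in S_j}r_j(\theta,\Pi)=\int r_j(\theta,\Pi)\,d\pi_j\quad\text{for all }j. \tag{4.5}$$
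Thus every component of $\Pi$ is a worst case for the Bayes rule of the whole mixture.

**Step 3: reduction to regret.** Fix $k$, a class $F\in\mathcal F_k$ and one of the $N+1$ problem types. There is a problem $j$ of this type, with indices $(k,N)$, such that $S_j$ is within Hausdorff distance $2N^{-3}$ of $F$. By Lemma 4.2 and (4.5),
$$\sup_{\theta\in F}r_j(\theta,\Pi)\le\int r_j(\theta,\Pi)\,d\pi_j+O(N^{-3/2}).$$
The integral is the Bayes risk of $\pi_j$ plus a regret.

Move the atoms of $\pi_j$ to points of $F$ at distance at most $3N^{-3}$, obtaining a prior $\pi'$. The Bayes risk of $\pi_j$ is at most $\int r_j(\theta,\pi')\,d\pi_j$. By Lemma 4.2, this exceeds the Bayes risk of $\pi'$ by at most $O(N^{-3/2})$. The latter Bayes risk is at most the minimax risk over $F$.

It remains to bound the regret. For prediction, it equals $\sum_{t=n}^{N-1}\Delta_t(\pi_j,\Pi)$. If $m>n$, Lemma 2.1 bounds this by $g_j=O(\log^2N)$, and division by $m>N/2$ gives the assertion.

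For estimation, the regret is the mean squared distance, under $\pi_j$, between the posterior means of $\pi_j$ and $\Pi$. These are the images under $\psi$ of the two one-step predictive densities. Since $h^2$ is at most the Kullback–Leibler divergence, (A2) bounds the regret by $C_\psi^2\Delta_{N-1}(\pi_j,\Pi)$.

Both remaining cases will therefore follow from
$$\max_{N/2\le t<N}\Delta_t(\pi_j,\Pi)\le N^{\gamma_k/2-1+o(1)}. \tag{4.6}$$

**Step 4: the pilot estimator.** The prior also charges classes much rougher than $F$, so (4.2) needs an argument. The last term in (4.3) is included for this purpose.

Choose $\delta>0$ with $\gamma_k+2\delta<1$, and put
$$\gamma=\gamma_k+\delta,\qquad b=\frac{2\gamma}{1-\gamma},\qquad G=2g_j+2\log(2N)=O\{(\log N)^{1+\gamma_k}\}.$$
Let $U$ be the union of the nets $S_i$ with $g_i\le G$. By (4.4), there are at most $e^{G/2}$ such problems, and
$$\Pi(U^c)\le\frac{e^{-G/2}}{\sum_ie^{-g_i}}=\frac{w_j}{2N}. \tag{4.7}$$

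Consider a problem $i$ with $g_i\le G$ and indices $(k',N')$. By (4.3), $A_{k'}\le G$. There are two cases.

- If $\gamma_{k'}\le\gamma$, then $b_{k'}\le b$. So $S_i$ can be covered by $\exp(G\varepsilon^{-b})$ balls of radius $\varepsilon$, for any $\varepsilon\le1$.
- If $\gamma_{k'}>\gamma$, then (4.3) gives $\log\kappa_{k',N'}\le\max\{1,G^{1/(1+\gamma)}\}=o(\log N)$. Hence $\log|S_i|\le N^{o(1)}$, uniformly over such $i$.

Take $\varepsilon^2=N^{\gamma+\delta-1}$, so that $\varepsilon^{-b}\le N^\gamma$. The set $U$ is then covered by $\exp(N^{\gamma+o(1)})$ balls of radius $\varepsilon$, centered in the model. For large $N$, this number is less than $\exp(N\varepsilon^2/4)$.

The Le Cam–Birgé bound and (4.7) now give an estimator $c$, based on $\lceil N/4\rceil$ observations, with
$$\int P_\theta\{h(c,p_\theta)>C_0\varepsilon\}\,d\Pi\le e^{-N^{\gamma+\delta}/4}+\frac{w_j}{2N}\le\frac{w_j}{N}.$$
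The last inequality holds for large $N$ because $\log(1/w_j)=O(\log^2N)$.

Lemma 4.1, with $\rho=C_0\varepsilon$, gives $\Delta_t\le N^{\gamma_k/2+\delta-1+o(1)}$. Since $\delta$ can be arbitrarily small, (4.6) follows. All the estimates are uniform in $F\in\mathcal F_k$ and in $n$. ∎

Say that $F$ has *entropy exponent* $b\in(0,\infty)$ if $\log\mathcal N(F,\varepsilon)=\varepsilon^{-b+o(1)}$ as $\varepsilon\to0$. For such classes the remainder in Theorem 4.3 is negligible.

**Corollary 4.4.** *Let $F\in\mathcal F_k$ have entropy exponent $b$, and put $\gamma=b/(2+b)$. The prior in Theorem 4.3 satisfies*
$$\max_{n+m=N}\frac{\sup_{\theta\in F}R_{n,m}(\theta,\hat p_\Pi)}{R_{n,m}(F)}\le1+N^{\gamma_k/2-\gamma+o(1)}.$$
*The same bound holds for $Q_{N-1}$ if $\|\psi(p_\theta)-\psi(p_{\theta'})\|$ is at least a positive multiple of $h(p_\theta,p_{\theta'})$.*

*In particular, under (A1) and (A2), every countable family of classes with entropy exponents admits one prior for which these ratios are at most $1+N^{-\gamma/2+o(1)}$, for every class in the family.*

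*Proof.* We need the lower bound $N^{\gamma-1-o(1)}$ for the minimax risks, and we follow Yang and Barron [23]. Fix $\eta>0$, and let $\pi$ be uniform on a maximal $\delta$-separated subset of $F$, where $\delta=N^{-(\gamma+\eta)/b}$. The logarithm of the size of this subset is at least $N^{\gamma+\eta-o(1)}$.

Take $\varepsilon^2=N^{\gamma-1}$. Compare each $p_\theta^{\otimes N}$ with the uniform mixture over an $\varepsilon$-net of $F$, and bound divergences by (4.1). This gives
$$I(\theta;Z_1,\dots,Z_N)\le\log\mathcal N(F,\varepsilon)+4Nu_N\varepsilon^2+1=N^{\gamma+o(1)}.$$
By Fano's inequality, for large $N$ every density estimator based on at most $N$ observations has Bayes risk at least $\delta^2/8$ under the loss $h^2$.

The Bayes risk $B(\pi)$ is a sum of $m$ one-step Kullback–Leibler risks. Therefore
$$R_{n,m}(F)\ge\delta^2/8=N^{\gamma-1-2\eta/b}/8.$$
Under the additional condition on $\psi$, the same application of Fano's inequality bounds $Q_{N-1}(F)$ from below. Now let $\eta\downarrow0$.

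For the last assertion, list each class infinitely often as a one-element collection, with exponents $b_k\downarrow b$. ∎

## 5. Examples

We apply the results first to the setting of [21], and then to classes for which no sequence model is available.

**Example 1 (fixed design).** Take equally spaced designs and $m=n$. For each rational $\alpha>1/2$, the Sobolev ellipsoids of smoothness $\alpha$ are nested as their radius varies. By [21, Example 2], their minimax risks are at least of order $n^{-2\alpha/(2\alpha+1)}$. Corollary 3.3(ii) therefore gives one proper prior whose maximum risk over each of these ellipsoids is
$$R_{n,n}(F)\,\{1+O(n^{-1/(2\alpha+1)}\log n)\}.$$

The same prior can be required to satisfy Corollary 3.3(ii) for all other pairs $(n,m)$ and for countably many other nested families. Examples include total variation balls, monotone functions of bounded range and neural networks of bounded size. Theorem 3.2 applies without change if the error variance or the error density is part of the parameter.

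**Example 2 (random design).** Let $Z=(t,Y(t))$, with $t$ uniform on $[0,1]^d$ and $|f|\le M$. Assumption (A1) holds with $\Lambda=\exp(2M|y|+M^2/2)$. Moreover,
$$h^2(p_f,p_g)=2\int\{1-e^{-(f-g)^2/8}\},$$
which is equivalent to $\|f-g\|_2^2$. Let $\psi(p)(t)=\int y\,p(t,y)\,dy$ be the regression function. The Cauchy–Schwarz inequality gives (A2) with $C_\psi=2\sqrt{1+M^2}$. The same verification works for any known design distribution, so Corollary 4.4 proves (1.3).

The case $m=1$ is prediction at a random location, the random-design form of the individual prediction problem raised in [21]. The assertion for $Q_n$ says that the posterior mean of $f$ attains the exact minimax constant under $L^2$ loss.

One prior thus serves, for instance, all the following classes, intersected with $\{|f|\le M\}$:

- Hölder balls with rational smoothness $\alpha$ and rational radius, for which $b=d/\alpha$;
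- convex functions with a given Lipschitz constant, for which $b=d/2$ [3, 11];
- the functions $M1_D$ with $D$ convex and $d\ge2$, for which $b=d-1$ [3].

The last class is neither convex nor symmetric.

**Example 3 (continuous parameters).** In Example 2, fix an orthonormal wavelet basis with bounded, compactly supported generators. Consider the Besov bodies
$$\Big\{f:\ |f|\le M,\quad \big\|\big(2^{j(s+d/2-d/p)}\|\beta_j(f)\|_p\big)_{j\ge0}\big\|_q\le C\Big\},$$
where $\beta_j(f)$ is the coefficient vector at level $j$, $p,q\in[1,\infty]$, $s>d/p$ and $C>0$. Their entropy exponent is $d/s$ [5].

Let the collections $\mathcal F_k$ correspond to compact rational boxes in the parameters $(s,1/p,1/q,C)$ on which $\min s>d\max(1/p)$. All classes in a box lie in one Besov body of smoothness $\min s$, which gives (A3) with $b_k=d/\min s$.

To check (A4), take two parameter values in a box at a small distance $\delta$. Truncating a function at a level of order $\log(1/\delta)$ changes it by $O(\delta)$ in the supremum norm. On truncated series, the two Besov norms agree up to a factor $1+O(\delta\log(1/\delta))$. Rescaling the truncated function therefore moves it into the other class. The Hausdorff distance is $O(\delta\log(1/\delta))$, and (A4) follows.

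Every parameter value lies in arbitrarily small boxes. Hence (1.3) holds for all these bodies with one prior.

**Example 4 (density estimation).** Let the model consist of densities on $[0,1]^d$ with values in $[1/M,M]$. Then (A1) holds with $\Lambda=M^2$, and (A2) holds with $\psi(p)=p\in L^2$. For any countable family of classes with entropy exponents, one prior has a Bayes density estimator that attains the exact minimax constants under both Kullback–Leibler and $L^2$ loss. No averaging over sample sizes is needed.

## Appendix: Proofs

**Proof of Lemma 4.1.** Write $L=\log(1/w)$, $u=u_N$ and $n_0=\lceil N/4\rceil$. Let $P_1$ and $P_0$ be the joint laws of $(\theta,Z_1,\dots,Z_{t+1})$ under $\pi$ and $\Pi$, respectively. Let $q_1$ and $q_0$ be the corresponding predictive densities of $Z_{t+1}$. Put
$$\ell=\log\frac{p_\pi(Z_1,\dots,Z_{t+1})}{p_\Pi(Z_1,\dots,Z_{t+1})}\le L,\qquad v(z)=\log\frac{q_1(z)}{q_0(z)},$$
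and
$$U_i=\frac{c(Z_i)}{p_\theta(Z_i)}-1,\qquad V=\sum_{i=n_0+1}^{t+1}U_i.$$
The sum has $r=t+1-n_0$ terms, where $N/4\le r\le N$. Given $\theta$ and the first $n_0$ observations, these terms are i.i.d., have mean zero and satisfy $|U_i|\le\Lambda(Z_i)$.

We first prove that
$$r\Delta_t\le E_0(e^\ell V)-E_1(\ell V). \tag{A.1}$$
Since $v\le e^v-1$,
$$\Delta_t=E_1\int q_1v\le E_1\int(q_1-c)v+E_1\int c\,(e^v-1). \tag{A.2}$$

In the first term, $q_1$ may be replaced by $p_\theta$, because $q_1$ is its posterior mean. As functions of the last observation, $v$ and $\ell$ differ by a constant, and $\int(p_\theta-c)=0$. So the first term equals $-E_1(\ell U_{t+1})$.

For the second term, write $z^t=(z_1,\dots,z_t)$. Then
$$E_1\int ce^v=\iint e^{\ell(z^t,z)}p_\Pi(z^t)c(z)\,dz\,dz^t=E_0\Big\{e^\ell\,\frac{c(Z_{t+1})}{p_\theta(Z_{t+1})}\Big\}.$$
As $E_0e^\ell=1$, the second term in (A.2) equals $E_0(e^\ell U_{t+1})$.

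The function $\ell$ is symmetric in the observations, and $c$ uses only the first $n_0$ of them. In both expectations we may therefore replace $U_{t+1}$ by $V/r$. This proves (A.1).

Next we bound $E_1(\ell V)$. Let $H=\{h(c,p_\theta)\le\rho\}$. By (4.2), $P_1(H^c)\le P_0(H^c)/w\le1/N$. Since $h^2\le2$ and $\rho^2\ge1/N$, inequality (4.1) gives
$$E_1V^2\le r\{4u(\rho^2+2/N)+1/N\}\le13ru\rho^2.$$
Markov's inequality gives $P_1(\ell<-x)\le e^{-x}$, so that $E_1\ell^2\le L^2+2$. Hence
$$|E_1(\ell V)|\le(L+2)\rho\sqrt{13ru}. \tag{A.3}$$

For the other term, define the probability measure $d\tilde P=e^\ell dP_0$. It satisfies $\tilde P\le e^LP_0$, and the observations have the same law under $\tilde P$ as under $P_1$. Put $V'=\sum_i\min(U_i,u)$. Then
$$\tilde E(V-V')\le\sum_iE_1\,\Lambda(Z_i)1\{\Lambda(Z_i)>u\}\le1,\qquad \tilde E(V'1_{H^c})\le ru\,e^LP_0(H^c)\le u.$$

Under $P_0$, condition on $\theta$ and the first $n_0$ observations. On $H$, the terms of $V'$ are independent, are at most $u$ and have non-positive means. By (4.1), their second moments are at most $\sigma^2=5u\rho^2$.

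Take $\lambda=(u+\sigma\sqrt r)^{-1}$. The inequality $e^x\le1+x+x^2$, valid for $x\le1$, gives
$$E_0\exp(\lambda V'1_H)\le\exp(r\lambda^2\sigma^2)\le e.$$
Thus $\tilde E\exp(\lambda V'1_H)\le e^{L+1}$. By Jensen's inequality, $\tilde E(V'1_H)\le(L+1)/\lambda$. Altogether,
$$E_0(e^\ell V)\le1+u+(L+1)\big(u+\rho\sqrt{5ru}\big). \tag{A.4}$$

Since $u\ge1$ and $\rho\sqrt r\ge1/2$, the right sides of (A.3) and (A.4) are at most an absolute constant times $(1+L)u\rho\sqrt r$. Substitute them into (A.1) and use $r\ge N/4$. ∎

**Proof of Lemma 4.2.** For $t\le N$, let $D_t(\theta,\Pi)$ be the divergence of $p_\theta^{\otimes t}$ from the mixture $p_\Pi$ for $t$ observations. Then $K=D_N-D_n$. By (A1),
$$\Big|\log\frac{p_\theta^{\otimes t}}{p_\Pi}\Big|\le\sum_{i\le t}\log\Lambda(Z_i). \tag{A.5}$$
The right side has $L^2$ norm $O(t)$ under every distribution in the model.

If $\Pi$ converges in total variation, the mixture densities converge pointwise wherever the envelope is finite. Dominated convergence, with (A.5), shows that $D_t$ is continuous in $\Pi$. The predictive densities converge pointwise as well, and hence in $h$. By (A2) and bounded convergence, $Q_{N-1}$ is also continuous in $\Pi$.

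For any function $W$ of $t$ observations, the Cauchy–Schwarz inequality and the subadditivity of $h^2$ over products give
$$|E_\theta W-E_{\theta'}W|\le\sqrt t\,h(p_\theta,p_{\theta'})\big\{(E_\theta W^2)^{1/2}+(E_{\theta'}W^2)^{1/2}\big\}. \tag{A.6}$$
Take $W=\log(p_{\theta'}^{\otimes t}/p_\Pi)$. Since divergence is non-negative,
$$D_t(\theta,\Pi)-D_t(\theta',\Pi)\ge E_\theta W-E_{\theta'}W\ge-O(t^{3/2})\,h(p_\theta,p_{\theta'}).$$
Exchanging $\theta$ and $\theta'$ proves the Lipschitz bound for $K$.

By (A2), the squared error of a posterior mean is at most $2C_\psi^2$. It changes by $O\{h(p_\theta,p_{\theta'})\}$ when the target is changed from $\psi(p_\theta)$ to $\psi(p_{\theta'})$. A second application of (A.6) proves the bound for $Q_{N-1}$. ∎

## References

[1] Aitchison, J. (1975). Goodness of prediction fit. *Biometrika* **62** 547–554.

[2] Birgé, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 273–325.

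[3] Bronshtein, E.M. (1976). ε-entropy of convex sets and functions. *Siberian Math. J.* **17** 393–398.

[4] Clarke, B.S. and Barron, A.R. (1994). Jeffreys' prior is asymptotically least favorable under entropy risk. *J. Statist. Plann. Inference* **41** 37–60.

[5] Edmunds, D.E. and Triebel, H. (1996). *Function Spaces, Entropy Numbers, Differential Operators*. Cambridge Univ. Press.

[6] van Erven, T., Grünwald, P. and de Rooij, S. (2012). Catching up faster by switching sooner. *J. R. Stat. Soc. Ser. B* **74** 361–417.

[7] Fan, K. (1952). Fixed-point and minimax theorems in locally convex topological linear spaces. *Proc. Natl. Acad. Sci. USA* **38** 121–126.

[8] Ghosal, S., Ghosh, J.K. and van der Vaart, A.W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28** 500–531.

[9] Ghosal, S., Lember, J. and van der Vaart, A.W. (2008). Nonparametric Bayesian model selection and averaging. *Electron. J. Stat.* **2** 63–89.

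[10] Glicksberg, I.L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proc. Amer. Math. Soc.* **3** 170–174.

[11] Guntuboyina, A. and Sen, B. (2013). Covering numbers for convex functions. *IEEE Trans. Inform. Theory* **59** 1957–1965.

[12] Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* **37** 1647–1684.

[13] Komaki, F. (2011). Bayesian predictive densities based on latent information priors. *J. Statist. Plann. Inference* **141** 3705–3715.

[14] Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

[15] Levin, L.A. (1976). Uniform tests of randomness. *Soviet Math. Dokl.* **17** 337–340.

[16] Liang, F. and Barron, A. (2004). Exact minimax strategies for predictive density estimation, data compression and model selection. *IEEE Trans. Inform. Theory* **50** 2708–2726.

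[17] Mukherjee, G. and Johnstone, I.M. (2015). Exact minimax estimation of the predictive density in sparse Gaussian models. *Ann. Statist.* **43** 937–961.

[18] Nelson, W. (1966). Minimax solution of statistical decision problems by iteration. *Ann. Math. Statist.* **37** 1643–1657.

[19] Pinsker, M.S. (1980). Optimal filtering of square integrable signals in Gaussian white noise. *Probl. Inf. Transm.* **16** 120–133.

[20] Ryabko, D. (2019). On asymptotic and finite-time optimality of Bayesian predictors. *J. Mach. Learn. Res.* **20**, paper 149.

[21] Xu, X. and Liang, F. (2010). Asymptotic minimax risk of predictive density estimation for non-parametric regression. *Bernoulli* **16** 543–560.

[22] Yang, Y. (2000). Mixing strategies for density estimation. *Ann. Statist.* **28** 75–87.

[23] Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* **27** 1564–1599.

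[24] Yano, K. and Komaki, F. (2017). Asymptotically minimax prediction in infinite sequence models. *Electron. J. Stat.* **11** 3165–3195.

[25] Zhao, L.H. (2000). Bayesian aspects of some nonparametric problems. *Ann. Statist.* **28** 532–552.
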